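# Semistable reduction implies minimal resultant, one monomial at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szpiro, Tepper and Williams proved that a presentation of an endomorphism of $\mathbb P^n$ with semistable reduction has minimal resultant. We give a short proof directly from the definition of semistability. It uses Gaussian elimination and one observation: an invariant polynomial over the residue field need not lift to an invariant, but each of its monomials is fixed by the diagonal matrices of determinant one over every field. We also prove their theorem on globally minimal presentations without geometric invariant theory, with a bound on the degree of the field extension.

## 1. The theorem

Fix $n,d\ge1$. For a ring $A$, let $V(A)$ be the module of tuples $F=(F_0,\dots,F_n)$ of forms of degree $d$ in $A[X_0,\dots,X_n]$. A *polynomial on $V$* is a polynomial in the coefficients of $F$. The group $\mathrm{GL}_{n+1}(A)$ acts linearly on $V(A)$, on the right, by
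$$F^g=g^{-1}\circ F\circ g .$$

The resultant $\operatorname{Res}$ is a homogeneous polynomial on $V$ with integer coefficients, of degree $\delta=(n+1)d^n$. Over a field, it is nonzero exactly when the $F_i$ have no common zero in $\mathbb P^n$. It satisfies the classical identity [J]
$$\operatorname{Res}(F^g)=(\det g)^{d^n(d-1)}\operatorname{Res}(F).\tag{1}$$

Let $K$ be a field with a valuation $v:K\to\mathbb R\cup\{\infty\}$. Extend $v$ in any way to an algebraic closure $\Omega$. Let $\mathcal O$ be the valuation ring of $\Omega$ and $k$ its residue field. Then $k$ is an algebraic closure of the residue field of $K$. A bar denotes reduction from $\mathcal O$ to $k$. Call $F$ *integral* if $F\in V(\mathcal O)$, and *normalized* if in addition $\overline F\ne0$.

Let $\varphi:\mathbb P^n\to\mathbb P^n$ be the morphism given by some $F\in V(K)$ with $\operatorname{Res}F\neq0$. Its *presentations* over an extension $L$ of $K$ are the tuples $cF^g$ with $c\in L^\times$ and $g\in\mathrm{GL}_{n+1}(L)$. A normalized presentation over $K$ is *minimal* if it minimizes $v(\operatorname{Res})$ among the normalized presentations over $K$.

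An *invariant* is a polynomial $I$ on $V$, with coefficients in $k$, such that $I(x^s)=I(x)$ for all $x\in V(k)$ and $s\in\mathrm{SL}_{n+1}(k)$. A normalized $F$ is *semistable* if $I(\overline F)\neq0$ for some homogeneous invariant $I$ of positive degree. This is Mumford's definition [MFK], applied to the point $[\overline F]$.

**Theorem 1.** *Let $F$ be a normalized semistable presentation of $\varphi$. Then every normalized presentation $G$ of $\varphi$ over $\Omega$ satisfies*
$$v(\operatorname{Res}G)\ \ge\ v(\operatorname{Res}F).$$
*In particular, $F$ is minimal. If equality holds, then $G$ is semistable too.*

Taking $K$ to be a number field or the function field of a curve, and $v=\operatorname{ord}_p$, gives the main theorem of Szpiro, Tepper and Williams [STW, Theorem 3.3], for all $n$ and $d$ and in every characteristic. Since $G$ may be defined over any algebraic extension, their Corollary 3.4 is included as well: if $\varphi$ has a semistable presentation, then potential good reduction implies good reduction.

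## 2. Earlier proofs and what is new

The earlier proofs for endomorphisms follow two routes.

**Lifting invariants.** The proof in [STW] takes an invariant $f$ defined over $\mathbb Z$ that is nonzero at $\overline F$, and compares it with $\operatorname{Res}$. The comparison is short. The difficulty is the existence of $f$, which comes from Seshadri's geometric invariant theory over a base ring [S]. In mixed characteristic this is a real issue, because invariants over $k$ need not lift (see the example in §3).

**Weights and convexity.** Rumely [R] proved the theorem and its converse for $n=1$, over a complete algebraically closed field, by studying the resultant function on the Berkovich line. Gotou and Okuyama [GO] proved the equivalence in all dimensions, and for general reductive group schemes. Their proof uses a Euclidean building, weight polytopes, convex conjugates and the Hilbert–Mumford criterion. For hypersurfaces, the method of weights goes back to Kollár [K] and was developed in [ES] and [SW].

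The underlying principle, that a vector with semistable reduction has least norm in its orbit, belongs to the non-archimedean Kempf–Ness theory of Burnol [B] and Maculan [M].

**What is new** is the proof, not the statement of Theorem 1. We show by hand that an invariant over $k$ takes a single value on the reductions of all integral points of an $\mathrm{SL}_{n+1}(\Omega)$-orbit, just as if it lifted. The theorem then reduces to $I(0)=0$.

Compared with the first route, this removes Seshadri's theorem and the quotient scheme. Compared with the second, it removes the numerical criterion (both directions), one-parameter degenerations, and all inequalities between weights. No theorem of geometric invariant theory is used.

Two ingredients are borrowed. Using an invariant that is nonzero at $\overline F$ is the idea of [STW]. Reducing to diagonal matrices by Smith normal form is standard in minimization problems [K, ES]. I have not found in the literature the monomial argument that joins them. The works [B, M, R, GO] also prove a converse, which is not part of the theorem of [STW] and is not treated here.

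## 3. The proof

**Lemma 2.** *Let $I$ be an invariant and $g\in\mathrm{SL}_{n+1}(\Omega)$. If $F$ and $F^g$ are both integral, then $I(\overline{F^g})=I(\overline F)$.*

*Proof.* If $g\in\mathrm{SL}_{n+1}(\mathcal O)$, then $\overline{F^g}=\overline F^{\,\overline g}$ and the claim is clear.

Next let $g$ be diagonal, and let $M$ be a monomial occurring in $I$. A diagonal matrix $s=\operatorname{diag}(s_0,\dots,s_n)$ multiplies the coefficient of $X^\alpha$ in $F_i$ by $s^\alpha/s_i$. So there are integers $e_i$, depending only on $M$, such that over every field
$$M(x^s)=s_0^{e_0}\cdots s_n^{e_n}\,M(x).$$
Comparing the coefficients of $M$ in $I(x^s)=I(x)$ shows that $\prod s_i^{e_i}=1$ whenever $s_i\in k$ and $\prod s_i=1$. Since $k$ is infinite, this forces $e_0=\dots=e_n$. Hence
$$M(F^g)=(\det g)^{e_0}M(F)=M(F)\quad\text{in }\mathcal O .$$
Reducing this equality shows that every monomial of $I$ takes the same value at $\overline{F^g}$ and at $\overline F$. So $I$ does too.

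In general, $g=utu'$ with $u,u'\in\mathrm{SL}_{n+1}(\mathcal O)$ and $t$ diagonal of determinant one. To see this, move an entry of least valuation to the top left corner by signed swaps of rows and columns. It divides every entry, so row and column operations over $\mathcal O$ clear the rest of its row and column. Repeat on the remaining block. The four tuples
$$F,\qquad F^u,\qquad F^{ut}=(F^g)^{u'^{-1}},\qquad F^g$$
are all integral, and one of the two cases above applies to each consecutive pair. ∎

*Proof of Theorem 1.* Choose a homogeneous invariant $I$ of degree $m>0$ with $I(\overline F)\ne0$. Write $G=cF^g$. Rescaling $g$ only rescales $F^g$, and $\Omega$ is algebraically closed, so we may assume $\det g=1$. By (1),
$$v(\operatorname{Res}G)=v(\operatorname{Res}F)+\delta\,v(c).$$

If $v(c)<0$, then $F^g=c^{-1}G$ is integral and reduces to $0$. Lemma 2 gives $I(\overline F)=I(0)=0$, a contradiction. So $v(c)\ge0$, which is the desired inequality.

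If equality holds, then $c$ is a unit, and Lemma 2 gives $I(\overline G)=\overline c^{\,m}I(\overline F)\ne0$. ∎

This completes the proof. The following two comments are not needed for it.

**An invariant that does not lift.** Let $n=1$, $d=3$ and $\operatorname{char}k=3$. Write
$$YF_0-XF_1=q_0X^4+q_1X^3Y+q_2X^2Y^2+q_3XY^3+q_4Y^4.$$
Replacing $F$ by $F^s$, with $s\in \mathrm{SL}_2(k)$, composes this quartic with $s$. The substitution $X\mapsto X+zY$ sends $q_2$ to $q_2+3zq_1+6z^2q_0=q_2$, and likewise $Y\mapsto Y+zX$ fixes $q_2$. So $q_2$ is a linear invariant. In characteristic zero there is no nonzero linear invariant, since $V\cong\operatorname{Sym}^4\oplus\operatorname{Sym}^2$. The proof above applies to $I=q_2$ as it stands.

**Other definitions of semistability.** A reader who starts from one of the equivalent definitions does not need the equivalence.

If semistability is defined by invariants over $\mathbb Z$, reduce such an invariant to $k$ to obtain $I$.

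If it is defined by orbit closures or by the numerical criterion, one must still show that $F^g$ cannot reduce to $0$ when $\det g=1$. Here the usual weight argument replaces the monomials. Suppose $F^g$ reduces to $0$. Write $g=utu'$ and replace $F$ by $F^u$, so that $F^t$ reduces to $0$. In the setting of [STW] we have $v(\Omega^\times)=\mathbb Q$, so the numbers $w_i=Nv(t_i)$ are integers for some $N>0$. Their sum is zero. The matrix $t$ multiplies each unit coefficient of $F$ by an element of positive valuation. Hence $\operatorname{diag}(z^{w_i})$ multiplies each nonzero coefficient of $\overline F$ by a positive power of $z$. It therefore drives $\overline F$ to $0$ as $z\to0$, contrary to semistability.

## 4. Globally minimal presentations

The application in [STW, Theorem 3.5] is that a morphism over a number field acquires a globally minimal presentation over some extension. The proof there combines the main theorem with the semistable reduction theorem [L]. Neither is needed if the extension is chosen to split at the relevant primes.

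For a prime $\mathfrak p$ of a number field, let $\mathcal O_{\mathfrak p}$ be the local ring. Let $R_{\mathfrak p}(F)\in\mathbb Z_{\ge0}$ be $\operatorname{ord}_{\mathfrak p}$ of the resultant of a multiple of $F$ normalized at $\mathfrak p$. A presentation is minimal at $\mathfrak p$ if it minimizes $R_{\mathfrak p}$. The group $\mathrm{GL}_{n+1}(\mathcal O_{\mathfrak p})$ preserves normalized tuples, so (1) gives
$$R_{\mathfrak p}(F^u)=R_{\mathfrak p}(F)\qquad\text{for }u\in\mathrm{GL}_{n+1}(\mathcal O_{\mathfrak p}).\tag{2}$$

**Theorem 3.** *Let $\varphi$ be defined over a number field $K$ of class number $h_K$. There is an extension $L/K$ of degree at most $h_K$ over which $\varphi$ has a presentation that is minimal at every prime of $L$.*

We glue local choices into a lattice, as in [STW] and in Petsche and Stout's treatment of principal ideal domains [PS]. The extra ingredient is the following lemma. Apart from the degree bound, it is a very special case of a theorem of Moret-Bailly [MB]. We prove it directly.

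**Lemma 4.** *Let $\mathfrak a$ be a nonzero ideal of $\mathcal O_K$ whose class has order $h$, and let $S$ be a finite set of primes of $K$. There is an extension $L/K$ of degree at most $h$ in which $\mathfrak a$ becomes principal and every prime of $S$ splits completely.*

*Proof.* We may assume $h\ge2$. Write $\mathfrak a^h=(\alpha)$.

For each $\mathfrak p\in S$, choose distinct generators $r_1,\dots,r_h$ of $\mathfrak a\mathcal O_{\mathfrak p}$ with product $\alpha$. For example, take a generator $\pi$, put $r_i=\pi z^i$ for $i<h$, and put $r_h=\alpha/(r_1\cdots r_{h-1})$. All but finitely many units $z\in\mathcal O_{\mathfrak p}^\times$ work. Set $f_{\mathfrak p}=\prod_i(T-r_i)$. Its coefficient of $T^{h-i}$ lies in $\mathfrak a^i\mathcal O_{\mathfrak p}$.

By the Chinese remainder theorem there is a polynomial
$$f=T^h+c_1T^{h-1}+\dots+c_{h-1}T+(-1)^h\alpha,\qquad c_i\in\mathfrak a^i,$$
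that is $\mathfrak p$-adically as close as we like to $f_{\mathfrak p}$ for every $\mathfrak p\in S$. The roots of $f_{\mathfrak p}$ are simple, so by Hensel's lemma we can arrange that $f$ splits into linear factors over each completion $K_{\mathfrak p}$ with $\mathfrak p\in S$. Let $\theta$ be a root of $f$ and put $L=K(\theta)$. Then every prime of $S$ splits completely in $L$.

Let $\mathfrak P$ be any prime of $L$, and let $\pi$ generate $\mathfrak a\mathcal O_{\mathfrak P}$. Then $\theta/\pi$ is a root of $\pi^{-h}f(\pi T)$, a monic polynomial over $\mathcal O_{\mathfrak P}$ whose constant term is a unit. So $\theta/\pi$ is a unit. Hence $\mathfrak a\mathcal O_L=\theta\mathcal O_L$. ∎

*Proof of Theorem 3.* Let $F$ be a presentation over $K$, and let $S$ be the finite set of primes with $R_{\mathfrak p}(F)>0$. For $\mathfrak p\in S$, choose $g_{\mathfrak p}\in\mathrm{GL}_{n+1}(K)$ minimizing $R_{\mathfrak p}(F^{g_{\mathfrak p}})$. For $\mathfrak p\notin S$, put $g_{\mathfrak p}=1$.

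Let $\Lambda\subset K^{n+1}$ be the $\mathcal O_K$-lattice whose localization at each $\mathfrak p$ is $g_{\mathfrak p}\mathcal O_{\mathfrak p}^{n+1}$. By Steinitz's theorem, $\Lambda\cong\mathcal O_K^n\oplus\mathfrak a$ for some nonzero ideal $\mathfrak a$. Take $L$ from Lemma 4. Then $\mathcal O_L\Lambda$ is free, so it equals $g\mathcal O_L^{n+1}$ for some $g\in\mathrm{GL}_{n+1}(L)$. We claim that $F^g$ is minimal at every prime $\mathfrak P$ of $L$.

Let $\mathfrak P$ lie over $\mathfrak p$. Then $g_{\mathfrak p}^{-1}g\in\mathrm{GL}_{n+1}(\mathcal O_{\mathfrak P})$, so $R_{\mathfrak P}(F^g)=R_{\mathfrak P}(F^{g_{\mathfrak p}})$ by (2). If $\mathfrak p\notin S$, this is $0$ and we are done.

If $\mathfrak p\in S$, then $\operatorname{ord}_{\mathfrak P}$ restricts to $\operatorname{ord}_{\mathfrak p}$, and $K$ is $\mathfrak P$-adically dense in $L$. For any $\gamma\in\mathrm{GL}_{n+1}(L)$, the open set $\gamma\,\mathrm{GL}_{n+1}(\mathcal O_{\mathfrak P})$ therefore contains some $\gamma'\in\mathrm{GL}_{n+1}(K)$. By (2),
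$$R_{\mathfrak P}(F^\gamma)=R_{\mathfrak p}(F^{\gamma'})\ \ge\ R_{\mathfrak p}(F^{g_{\mathfrak p}})=R_{\mathfrak P}(F^g).$$
This proves the claim. ∎

The proof in [STW] first enlarges $K$, using [L], so that $\varphi$ has a semistable presentation at each prime. If one does the same before applying Theorem 3, the equality case of Theorem 1 shows that the resulting presentation is semistable at every prime, as theirs is.
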